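# Cutoff for the global Curveball algorithm on dense rectangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global Curveball algorithm samples a binary matrix with prescribed row and column sums. In each round it pairs the rows at random and reshuffles every pair. We determine its mixing time for $m\times n$ matrices with constant margins and density bounded away from $0$ and $1$, when $n^{\alpha}\le m\le n/(\log n)^{\gamma}$. The chain has total variation cutoff at $\log_2 n+\frac12\log_2 m$ rounds, with a window of order at most $\log\log n$. For these margins, this settles the mixing time problem raised by Carstens, Berger and Strona.

## 1. Introduction

A *trade* between two rows of a binary matrix leaves unchanged every column in which the rows agree. The other columns are called *active*. Their ones are redistributed between the two rows uniformly at random, subject to preserving both row sums. One *round* of the global Curveball chain chooses a uniform perfect matching of the rows and performs independent trades on its pairs. We ask how many rounds are needed before the matrix is close to uniform among all matrices with the same margins.

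Such matrices are the standard null model in ecology, psychometrics and network analysis, and trades [20, 22] are a standard way to generate them. The number of rounds is chosen empirically. For example, a recent implementation uses ten rounds by default, and its authors note that the mixing time is unknown [19].

### 1.1 Preliminaries

Let $m$ be even. Let $\Omega$ be the set of $m\times n$ binary matrices with all row sums $pn$ and all column sums $pm$, both integers. Let $\pi$ be uniform on $\Omega$, and set
$$q=1-p,\qquad \sigma=\frac{2pq\,m}{m-1}.$$
Thus $\sigma$ is the fraction of pairs of rows that differ in a given column.

We write $X_t$ for the matrix after $t$ rounds. The matching of round $t$, and its permutation matrix, are both denoted by $M_t$. The sequence $(M_t)$ is the *schedule*. Define
$$t_{\rm mix}(\epsilon)=\min\Big\{t:\ \max_{x\in\Omega}\|\mathbf P_x(X_t\in\cdot)-\pi\|_{TV}\le\epsilon\Big\}.$$
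There is *cutoff* if $t_{\rm mix}(\epsilon)/t_{\rm mix}(1-\epsilon)\to1$ for each $\epsilon\in(0,1)$. Relative entropy is denoted by $D(\cdot\|\cdot)$, and $\operatorname{Ent}_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$.

### 1.2 Previous results and statement of the main result

Carstens [6] proved that repeated trades converge to the uniform law. Carstens, Berger and Strona [7] introduced the global version and posed the problem of bounding the mixing time of Curveball algorithms; see also [8]. Carstens and Kleer [9] obtained polynomial bounds by comparison with the *switch chain*, which flips one $2\times2$ checkerboard at a time.

Fu, Qin and Wang [16] proved that, for arbitrary margins, the single-trade chain has spectral gap at least $\binom m2^{-1}$. Since a round is a product of commuting projections, this gives $t_{\rm mix}=O(m^3n)$ for the global chain. For the switch chain on regular bipartite graphs of fixed degree, Tikhomirov and Youssef [21] found the order of the mixing time. We know of no earlier cutoff theorem for a Curveball chain on dense matrices.

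Without the constraint on row sums, a trade becomes the uniform crossover of population genetics. Caputo and Parisi [4] studied the resulting particle system. Caputo, Labbé and Lacoin [3] proved cutoff at $\log_2n$ for its infinite-population version.

**Assumption 1.** For constants $\alpha\in(0,1/2)$ and $\gamma>0$,

- **(a1)** $\alpha\le p\le1-\alpha$;
- **(a2)** $n^\alpha\le m\le n/(\log n)^\gamma$.

Set
$$t_n=\log_2n+\tfrac12\log_2m .$$

**Theorem 1.1.** *For every $\alpha\in(0,1/2)$ there are constants $\gamma,C$ with the following property. Under Assumption 1, for each $\epsilon\in(0,1)$ and all sufficiently large $n$,*
$$|t_{\rm mix}(\epsilon)-t_n|\le C\log\log n .$$
*In particular, the global Curveball chain has cutoff at $t_n$.*

**Remark 1.2.** The proof of the lower bound works whenever $n^\alpha\le m\le n$. The upper bound uses the logarithmic factor in (a2), so it does not cover square matrices. We do not treat nonconstant margins.

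## 2. Proof outline

### 2.1 The lower bound

We count the ones that each row has in a suitable set of columns. The sum of the squared deviations of these counts fluctuates by about $n\sqrt m$ at equilibrium. From a banded initial matrix, it exceeds its equilibrium value by about $mn^22^{-t}$. These two quantities agree at $t=t_n$.

### 2.2 The upper bound

#### 2.2.1 Parameters and conventions

The constants $c,C>0$ depend only on $\alpha$. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le(\log n)^Cb$. A quantity is *negligible* if it is $O(n^{-K})$ for every $K$, and "negl" stands for such a quantity. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

All times are at most $4\log_2n$. Relative entropies with respect to marginals or conditionals of $\pi$ are at most $mn$, so negligible events contribute negligibly to them.

Let $\gamma_0$ be a large constant, and put
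$$B=\lceil10+6/\alpha\rceil,\qquad k=\lceil\gamma_0\log_2\log n\rceil,\qquad \rho=2^k,$$
$$n_0=\lfloor n\rho^{-B}\rfloor,\qquad\kappa_t=mn^24^{-t}=4^{t_n-t}.$$
The exponents hidden in $\lesssim$ do not depend on $\gamma_0$. We choose $\gamma_0$ last, so that the powers of $\rho$ below dominate all hidden logarithms. With $\gamma=(B+3)\gamma_0$ and $n$ large,
$$m/n_0\le1/\rho,\qquad\rho^2m\le n,\qquad\rho^6\le m. \tag{2.1}$$
For vectors, $|\cdot|$ is the Euclidean norm, and scalars are subtracted coordinatewise.

#### 2.2.2 The steps in the upper bound argument

Let $D_t$ be the relative entropy of the law of $X_t$ with respect to $\pi$.

**Step 1.** We reveal the trajectories of the columns one at a time, as Morris did with cards in the Thorp shuffle [18]. As long as more than $n_0$ columns remain, the next column behaves like a weakly biased exclusion process. We compute its law accurately.

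**Step 2.** We use the fact that the schedule is not observed. Together with Step 1, this shows that the first $n-n_0$ columns contribute $\tilde O(\kappa_t+1/\rho)$ to $D_t$.

**Step 3.** We bound the contribution of the last $n_0$ columns by the Dirichlet form of the switch chain. This adapts the martingale method of Lee and Yau [17].

**Step 4.** We show that $k$ rounds make this Dirichlet form small. The result is
$$D_t\le\rho^{-6/\alpha}D_{t-k}+\tilde O(\kappa_t+1/\rho),$$
which can be iterated.

Steps 1 and 2 occupy Section 4, and Steps 3 and 4 occupy Section 5.

## 3. Lower bound

### 3.1 Auxiliary lemmata

A law on binary vectors is *strongly Rayleigh* if its generating polynomial is stable, that is, nonzero whenever all variables lie in the open upper half-plane. We use the following known results.

**(T1)** Strongly Rayleigh laws include independent bits and uniform subsets of a given size. They are negatively associated. The class is closed under products, complementation, and exchanging two coordinates with probability $1/2$ [1]. If $\xi$ has such a law $P$, Hoeffding's argument gives
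$$\mathbf E\,e^{\langle\lambda,\xi-\mathbf E\xi\rangle}\le e^{|\lambda|^2}.$$
The entropy inequality $Q(F)\le D(Q\|P)+\log P(e^F)$ then gives $|\mathbf E_Q\xi-\mathbf E_P\xi|^2\le4D(Q\|P)$ for every law $Q$.

**(T2)** Let $\mu$ be a strongly Rayleigh law on $j$-element sets, and let $T$ be obtained from a sample by deleting a uniform element. Then $\operatorname{Ent}_\mu F\le j\,\mathbf E\operatorname{Ent}_{\mu(\cdot|T)}F$ [11].

**(T3)** If $\mu$ has smallest atom $\mu_*\le1/2$, then $\operatorname{Ent}_\mu F\le C\log(1/\mu_*)\operatorname{Var}_\mu\sqrt F$ [13].

**(T4)** For a random bijection between two finite sets, the relative entropies of the individual values sum to at most twice that of the bijection. All reference laws here are uniform. This is the entropy form of the inequality of Carlen, Lieb and Loss [5].

**(T5)** The second eigenvalue of $M_1+M_2+M_3$ is at most $2.9$ with probability at least $1-Cm^{-c}$ [15].

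**(T6)** For all feasible margins, the lazy switch chain on $h\times g$ matrices has spectral gap at least $\binom h2^{-1}\binom g2^{-1}$ [16].

The next five lemmas are proved in Section 6.

Let $\Sigma_h$ be the set of vectors in $\{0,1\}^m$ with $h$ ones. Let $K_s$ be the Markov operator that exchanges the two coordinates of each pair of $M_s$ independently with probability $1/2$. It is an orthogonal projection. A column evolving by these operators is called *free*.

Recall the decomposition $L^2(\Sigma_h)=\bigoplus_{j\le\min(h,m-h)}V_j$ into inequivalent irreducible representations of the symmetric group [14]. Here $V_1$ consists of the centered linear functions, and $\dim V_j\le\binom mj$. Each $K_s$ preserves $V_j$, and $\mathbf EK_s$ acts on $V_j$ as a scalar $\lambda_j$ that does not depend on $h$. Consequently
$$\mathbf E\|K_sF\|^2=\lambda_j\|F\|^2\qquad(F\in V_j). \tag{3.1}$$

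**Lemma 3.1.** *We have $\lambda_1\le\frac12$, and $\lambda_j\le\frac14(1+C/m)$ for $j\ge2$. If $s\ge\log_2m$, then $\sum_{j\le m/2}\binom mj\lambda_j^s\le C$.*

Put $A_s=(I+M_s)/2$ and $W_s=A_s\cdots A_1$. Let $J$ be the matrix with all entries $1/m$.

**Lemma 3.2.** *If $w\in\mathbb R^m$ has sum zero, then*
$$\mathbf E\langle w,M_sw\rangle^2\le C|w|^4/m. \tag{3.2}$$
*For fixed $\eta\in\Sigma_{pm}$, the following hold w.o.p.*

*(a) Every row of $W_s-J$ has squared norm $\tilde O(2^{-s})$.*

*(b) $|W_s(\eta-p)|_\infty\lesssim2^{-s/2}$.*

*(c) $\|W_k-J\|_{\rm op}=o(1)$.*

For a nonempty set $R$ of columns, let $S^R_s(i,l)$ count the columns of $R$ in which rows $i$ and $l$ of $X_s$ differ. Viewing this as a function on $\Sigma_2$, define
$$\sigma^R_s=K_s\cdots K_1S^R_0/|R|.$$
We omit $R$ when it contains all columns. A matrix is *spread* if any two rows differ in at least $pqn$ columns. It is *separated* if any two rows differ in at least $pqn/2$ columns.

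**Lemma 3.3.** *Fix $X_0$ and $R$. Then $|S_s^R-|R|\sigma_s^R|_\infty\lesssim\sqrt n$ w.o.p. For an independent uniform pair of rows $e$,*
$$\mathbf E(\sigma^R_s(e)-\sigma)^2\le2^{-s},\qquad\mathbf E(\sigma_s(e)-\sigma)^2\le C4^{-s}. \tag{3.3}$$
*The matrix $X_k$ is spread w.o.p. If $X_0$ is spread, then $\sigma_s\ge pq$ for all $s$, and w.o.p. every $X_s$ is separated.*

Call the margins $(r_i),(c_a)$ of an $h\times g$ matrix *balanced* if $\rho/2\le h,g\le n$ and
$$r_i=pg+O(\sqrt g\log n),\qquad c_a=ph+O(\sqrt h\log n).$$
Let $\mu$ be uniform on the matrices with such margins, assumed feasible.

Distinguish one column. Write $\mu(\eta)$ for the probability that it equals $\eta$, and $\mu_\eta$ for the corresponding conditional law. Suppose $(\eta_i,\eta_l)=(1,0)$, and let $\eta'$ be $\eta$ with these two entries exchanged.

A *fibre* specifies, in the other columns, all rows except $i,l$ and the entrywise sum of rows $i,l$. Let $S$ be its number of active columns, and let $\Delta=r_i-r_l$. The fibre has $\binom S{(S+\Delta-1)/2}$ elements compatible with $\eta$ and $\binom S{(S+\Delta+1)/2}$ compatible with $\eta'$. Hence, for $S>|\Delta|$,
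$$\mu(\eta')\mu_{\eta'}(\text{fibre})=\tau(S)\,\mu(\eta)\mu_\eta(\text{fibre}),\qquad\tau(S)=\frac{S-\Delta+1}{S+\Delta+1}. \tag{3.4}$$

**Lemma 3.4.** *For balanced margins the following hold.*

*(a) The law of each row, and of each column, is strongly Rayleigh.*

*(b) W.o.p., any two rows differ in $g(2pq+\tilde O(\rho^{-1/2}))$ columns.*

*(c) Every $\eta$ with the correct sum has $\mu(\eta)>0$, and $\log(\mu(\eta')/\mu(\eta))=\tilde O(g^{-1/2})$.*

*If $h=m$ and all column sums equal $pm$, then the number in (b) is $\sigma g+\tilde O(\sqrt g)$, and the logarithm in (c) is $-2\Delta/(\sigma g)+\tilde O(1/g)$.*

We identify a law on $\Sigma_{pm}$ with its density relative to the uniform law, and $\|\cdot\|$ is the corresponding $L^2$ norm. For $w$ of sum zero with $|w|\le1$, let $G_w$ be the density proportional to $\exp(2\langle w,\eta\rangle/\sigma)$.

**Lemma 3.5.** *(a) The mean of $G_w$ is $p+w+O(|w|_\infty^2)$ in each coordinate.*

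*(b) The map $w\mapsto G_w\in L^2$ and its first two derivatives are bounded by $C$.*

*(c) Let $u$ be a density. Suppose that every transposition changes $\log(u/G_w)$ by at most $b$, where $mb^2\le1$. Then $\|u-G_w\|^2\le Cmb^2$ and $\|1/u\|_{L^4}\le C$. If $|w|^2+mb^2\lesssim1/\rho$, then $\{u<1/2\}$ has negligible uniform measure.*

### 3.2 Proof of the lower bound

**Theorem 3.6.** *There is $x\in\Omega$ such that $\|\mathbf P_x(X_t\in\cdot)-\pi\|_{TV}\to1$ for $t=\lfloor t_n\rfloor-k$.*

*Proof.* For $a=0,\dots,n-1$, put the ones of column $a$ of $x$ in rows $apm+1,\dots,(a+1)pm$, taken modulo $m$. Every row receives $pn$ ones, so $x\in\Omega$.

Divide the cycle of rows into $\lceil4/\alpha\rceil$ arcs of length at most $\alpha m/2$. Some set $R$ of at least $cn$ columns has all its starting rows in one arc. At least $\alpha m/2$ rows then have a one in every column of $R$. Define
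$$Y_s(i)=\sum_{a\in R}(X_s(i,a)-p),\qquad Z_s=|Y_s|^2 .$$
The vector $Y_s$ has sum zero. When $X_0=x$, we have $Z_0\ge cmn^2$.

Consider now any initial matrix. A trade on $e=\{i,l\}$ replaces the two coordinates of $Y$ by their average plus and minus $N_e$. Given the past and $M_s$, the variables $N_e$ are independent centered hypergeometrics. Thus
$$Z_s=\tfrac12Z_{s-1}+\tfrac12\langle Y_{s-1},M_sY_{s-1}\rangle+2\sum_{e\in M_s}N_e^2. \tag{3.5}$$
The conditional fourth moment of $N_e$ is $O(n^2)$. If $e$ has $S'$ active columns in $R$ and $S''$ outside $R$, its conditional variance is
$$\frac{S'S''}{4(S'+S'')}+O(1),$$
with $0/0=0$. The main term is Lipschitz in $(S',S'')$.

Put $V=\sigma|R|(n-|R|)/(4n)$. Lemma 3.3, applied to $R$ and its complement, gives
$$\mathbf E\Big|2\sum_eN_e^2-mV\Big|\lesssim n\sqrt m+m\sqrt n+mn2^{-s/2}.$$
The middle term of (3.5) has nonpositive mean, so $\mathbf EZ_s\le2^{-s}Z_0+Cmn$. By (3.2), its absolute value has mean at most $C\,\mathbf EZ_{s-1}/\sqrt m$. Summing the recursion gives, for $t\ge\log_2n$,
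$$\mathbf E|Z_t-2^{-t}Z_0-2mV|\lesssim2^{-t}Z_0/\sqrt m+n\sqrt m. \tag{3.6}$$

Taking $X_0\sim\pi$ and $t=\lfloor4\log_2n\rfloor$ shows that $\pi|Z-2mV|\lesssim n\sqrt m$. For $X_0=x$ and $t=\lfloor t_n\rfloor-k$, on the other hand, $2^{-t}Z_0\ge c\rho n\sqrt m$. By Markov's inequality, the event $\{Z\ge2mV+2^{-t-1}Z_0\}$ has probability $1-o(1)$ at time $t$ and $o(1)$ under $\pi$. ∎

## 4. Getting all but $n_0$ columns close to equilibrium

Throughout Sections 4 and 5, $X_0$ is a fixed spread matrix. Number the columns in a uniformly random order, independent of the chain. In this section all laws are conditional on that order, and expectations include an average over it.

Let $y$ consist of the first $n-n_0$ columns of $X_t$. Let $D_t^\flat$ be the expected relative entropy of its law with respect to the corresponding marginal of $\pi$.

**Proposition 4.1.** *If $t\ge\log_2n$, then $D_t^\flat\lesssim\kappa_t+1/\rho$.*

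### 4.1 One column given the earlier trajectories

Fix $a\le n-n_0$. Put $g=n-a+1$ and $\varepsilon=g^{-1/2}$, so that $m\varepsilon^2\le1/\rho$. Define
$$v_s=\frac1g\sum_{b\ge a}(X_s(\cdot,b)-p),\qquad\ell_s=W_s(X_0(\cdot,a)-p-v_0),\qquad w_s=v_s+\ell_s.$$
These vectors have sum zero. Since the row sums are fixed, $v_s$ is determined by the columns before $a$. Since trades preserve pair sums, $A_sv_s=A_sv_{s-1}$. Therefore
$$w_s=A_sw_{s-1}+(v_s-A_sv_s). \tag{4.1}$$

Let $\mathcal G_s$ be the event that $|v_j|_\infty\le\varepsilon\log n$ and $|\ell_j|_\infty\le(\log n)^C2^{-j/2}$ for all $j\le s$. It holds w.o.p., by (T1) applied to the random order and by Lemma 3.2(b).

Set $s_1=\lceil\log_2(m\rho)\rceil\le\log_2n$. For $e=(i,l)\in M_s$, let
$$\hat\sigma_e=\begin{cases}\sigma_{s-1}(e),&s\le s_1,\\ \sigma,&s>s_1,\end{cases}\qquad b_e=\frac{v_s(i)-v_s(l)}{\hat\sigma_e}\,\mathbf 1\{|v_s(i)-v_s(l)|\le2\varepsilon\log n\}.$$
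Thus $|b_e|\le b_*:=C\varepsilon\log n$. A trade is symmetric in its two rows. Hence the $b_e$ of round $s$ are independent and symmetric, given the schedule and $X_0,\dots,X_{s-1}$.

The *biased column* starts at $X_0(\cdot,a)$. Whenever it is active at $e=(i,l)$, it places its one in row $i$ with probability $(1+b_e)/2$. Its density satisfies
$$u_s=\Psi_sK_su_{s-1},\qquad\Psi_s(\eta)=\prod_{e=(i,l)\in M_s}(1+b_e(\eta_i-\eta_l)).$$
Let $\mathcal L_a$ be the true law of $X_t(\cdot,a)$ given the schedule and the trajectories of the earlier columns up to time $t$.

**Lemma 4.2.** *We have $\sum_{a\le n-n_0}\mathbf ED(\mathcal L_a\|u_t)\lesssim1/\rho$.*

*Proof.* Given the schedule, compare two laws for the trajectories of the first $n-n_0$ columns. One is the true law. The other generates them successively as biased columns. By the chain rule and data processing, the expected relative entropy of these two laws bounds the sum in the lemma.

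Expand this relative entropy in a different order: by round, then by trade, then by column. By convexity, we may also condition on the past of all $n$ columns.

Suppose column $a$ is active at $e=(i,l)$, and let $S'$ count the active columns numbered at least $a$. The true conditional probability of choosing row $i$ is $(1+b'_e)/2$, where
$$b'_e=g(v_s(i)-v_s(l))/S'.$$
This choice contributes at most $C(b_e'-b_e)^2$. By Lemma 3.3 and the randomness of the order, $S'/g=\sigma_{s-1}(e)+\tilde O(\varepsilon)$ w.o.p. So, w.o.p.,
$$(b'_e-b_e)^2\lesssim\varepsilon^4+\varepsilon^2(\sigma_{s-1}(e)-\sigma)^2\mathbf 1\{s>s_1\}.$$
Summing over $a,s,e$ and using (3.3) gives $\tilde O(m/n_0+m4^{-s_1})\lesssim1/\rho$. ∎

**Lemma 4.3.** *For $t\ge s_1$,*
$$\mathbf E\big[\|u_t-G_{w_t}\|^2;\mathcal G_t\big]\lesssim\delta_a:=\rho^2m^24^{-t}+m\varepsilon^4.$$

*Proof.* Write $\omega_s^2=\varepsilon^2+2^{-s}$. On $\mathcal G_s$ we have $|w_s|_\infty\lesssim\omega_s$. In particular, $|w_s|^2\lesssim1/\rho$ when $s\ge s_1$.

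*The mean.* Let $Q_s(e)$ be the probability under $u_s$ that the two coordinates of the pair $e$ differ. Then $Q_s=K_sQ_{s-1}+O(b_*)$ uniformly. By (3.1), an independent uniform pair satisfies $\mathbf E(Q_s(e)-\sigma)^2\lesssim\omega_s^2$.

Let $d_s$ be the mean of $u_s$ minus $p+w_s$, so that $d_0=0$. On $\mathcal G_s$, (4.1) gives
$$d_s=A_sd_{s-1}+\tfrac12\sum_{e=(i,l)\in M_s}b_e\,(Q_{s-1}(e)-\hat\sigma_e)(\mathbf 1_i-\mathbf 1_l).$$
The summands are orthogonal to each other and to $A_sd_{s-1}$. Hence
$$\mathbf E[|d_s|^2;\mathcal G_s]\le\tfrac12\mathbf E[|d_{s-1}|^2;\mathcal G_{s-1}]+\tilde O(m\varepsilon^2\omega_s^2),$$
and therefore
$$\mathbf E[|d_s|^2;\mathcal G_s]\lesssim m\omega_s^4. \tag{4.2}$$

*The norm at time $s_1$.* Expand $\|u_{s_1}\|^2$ as a sum over pairs of trajectories with a common endpoint. Compared with the same sum for a free column, a pair $(\eta_s),(\eta'_s)$ has the extra weight $\prod_s\Psi_s(\eta_s)\Psi_s(\eta'_s)$.

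Condition on the schedule and average over the rounds from last to first. By symmetry of the $b_e$, this weight has mean at most $(1+b_*^2)^{ms_1}\le2$.

For a free column, the initial density has squared norm $\dim V_j$ on $V_j$. So (3.1) and Lemma 3.1 give $\mathbf E\|u_{s_1}\|^2\le C$.

*Later times.* Let $s>s_1$ and work on $\mathcal G_s$. The function $K_sG_{w_{s-1}}$ is proportional to $G_{A_sw_{s-1}}$ times a factor $\cosh((w_{s-1}(i)-w_{s-1}(l))/\sigma)$ for each active pair. Also,
$$\log(1+b_e(\eta_i-\eta_l))=b_e(\eta_i-\eta_l)+O(b_*^2).$$
By (4.1), $\log(\Psi_sK_sG_{w_{s-1}}/G_{w_s})$ is therefore a constant plus one term for each pair of $M_s$. Each term depends only on the two coordinates of its pair and has size $\tilde O(\omega_s^2)$. Lemma 3.5(c) yields
$$\|\Psi_sK_sG_{w_{s-1}}-G_{w_s}\|^2\lesssim m\omega_s^4. \tag{4.3}$$

Put $\phi_s=u_s-G_{w_s}$, which has mean zero. It equals $\Psi_sK_s\phi_{s-1}$ plus the function in (4.3). Given the past and $M_s$, the mean of $\Psi_s(\eta)^2$ is at most $e^{mb_*^2}\le1+1/\log n$.

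By (4.2) and Lemma 3.5(a), the $V_1$ component of $\phi_{s-1}$ has mean square $\tilde O(m\omega_s^4)$ on $\mathcal G_{s-1}$. The other components contract according to (3.1) and Lemma 3.1. Using
$$\|F+F'\|^2\le(1+1/\log n)\|F\|^2+(1+\log n)\|F'\|^2,$$
we obtain
$$\mathbf E[\|\phi_s\|^2;\mathcal G_s]\le\tfrac14\Big(1+\frac C{\log n}\Big)\mathbf E[\|\phi_{s-1}\|^2;\mathcal G_{s-1}]+\tilde O(m\omega_s^4).$$
Iteration gives $\tilde O(4^{s_1-t}+m4^{-t}+m\varepsilon^4)\lesssim\delta_a$. ∎

### 4.2 Forgetting the schedule

*Proof of Proposition 4.1.* Let $u^*$ be the conditional density of column $a$ under $\pi$, given the earlier columns $y_{<a}$. The remaining block has row sums $g(p+v_t)$. If $|v_t|_\infty\le\varepsilon\log n$, Lemmas 3.4 and 3.5(c) give
$$\|u^*-G_{v_t}\|^2\lesssim m\varepsilon^4.$$
Set $u'=\max(u^*,1/2)$. The same lemmas show that $\|u'-u^*\|$ and $\|u'/u^*-1\|$ are negligible.

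Let $\tilde u$ equal $u_t$ on $\mathcal G_t$ and $u^*$ elsewhere. Lemma 4.2 remains true with $\tilde u$ in place of $u_t$. By Lemmas 4.3 and 3.5(b),
$$\mathbf E\|\tilde u-u^*-G'_{v_t}(\ell_t)\mathbf 1_{\mathcal G_t}\|^2\lesssim\delta_a, \tag{4.4}$$
where $G'_v$ is the derivative of $w\mapsto G_w$ at $v$.

For any law $\mathcal L$ and any density $u$,
$$D(\mathcal L\|u^*)\le3D(\mathcal L\|u)+2\|u-u'\|^2+\|u\|\,\|u'/u^*-1\|. \tag{4.5}$$
To see this, write $\log(u/u^*)=\log(u/u')+\log(u'/u^*)$. Apply the entropy inequality with reference law $u$ to each term, and use $\log x\le x-1$.

Let $\mathcal F_a$ be generated by the order and $y_{<a}$, with or without the schedule. Apply (4.5) to $\mathcal L=\mathbf E[\mathcal L_a|\mathcal F_a]$ and $u=\mathbf E[\tilde u|\mathcal F_a]$. The linear map $G'_{v_t}$ is bounded and $\mathcal F_a$-measurable. By (2.1), $\sum_a\delta_a\le\kappa_t+1/\rho$. Convexity, Lemma 4.2 and (4.4) thus give
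$$\sum_a\mathbf ED\big(\operatorname{Law}(y_a|\mathcal F_a)\,\|\,u^*\big)\lesssim\sum_a\mathbf E\big|\mathbf E[\ell_t|\mathcal F_a]\big|^2+\kappa_t+1/\rho. \tag{4.6}$$

First include the schedule in $\mathcal F_a$. The left side then bounds the mutual information $\mathcal I$ between the schedule and $y$, conditional on the order. Since $\mathbf E|\ell_t|^2\lesssim m2^{-t}$ and $2^t\ge n$,
$$\mathcal I\lesssim1+mn2^{-t}. \tag{4.7}$$

Next omit the schedule. The left side of (4.6) is now $D_t^\flat$. By Jensen's inequality, it suffices to estimate $\mathbf E[\ell_t|y]$. We use the expansion
$$\ell_t=2^{-t}\ell_0+\sum_{s=1}^t2^{-(t-s+1)}M_s\ell_{s-1}. \tag{4.8}$$

Fix $s$, and form a set $L$ by choosing one row from each pair of $M_s$ with independent fair coins. Condition on $L$ and $M_1,\dots,M_{s-1}$. Then $M_s$ is a uniform bijection from $L$ to its complement.

Each coordinate of $M_s\ell_{s-1}$ has conditional mean $\pm\frac2m\sum_{j\in L}\ell_{s-1}(j)$. Averaged over $L$, this vector of means has squared norm at most $C|\ell_{s-1}|_\infty^2$.

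Now condition on $y$ as well. The new law of the bijection has expected relative entropy at most $\mathcal I$. Apply Pinsker's inequality to each value, and apply (T4) to the bijection and its inverse. The squared norm of the change in the mean of $M_s\ell_{s-1}$ is at most $8|\ell_{s-1}|^2_\infty$ times that relative entropy. Consequently
$$\mathbf E\big|\mathbf E[M_s\ell_{s-1}|y]\big|^2\lesssim2^{-s}(1+\mathcal I).$$
Minkowski's inequality in (4.8) gives
$$\mathbf E|\mathbf E[\ell_t|y]|^2\lesssim m4^{-t}+2^{-t}(1+\mathcal I).$$
Sum over $a$ and use (4.7). The result is $\tilde O(\kappa_t+n2^{-t})$. Since $n2^{-t}=\sqrt{\kappa_t/m}\le\kappa_t+1/m$, the proposition follows from (4.6). ∎

## 5. The upper bound on the mixing time

Let $z=(i,l;a,b)$ consist of two distinct rows and two distinct columns. Let $x^z$ be obtained from $x$ by flipping this submatrix if it is a checkerboard, and let $x^z=x$ otherwise. For a density $f$ with respect to $\pi$, define
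$$\nabla_z\sqrt f(x)=\sqrt{f(x^z)}-\sqrt{f(x)},\qquad\mathcal E(f)=\operatorname{avg}_z\pi\big((\nabla_z\sqrt f)^2\big).$$
The functional $\mathcal E$ is convex and at most $2$.

Set $\theta=\rho^{-1/4}$. Call a pair of rows, or a pair of columns, *atypical* if the fraction of entries in which they differ is not within $\theta$ of $2pq$. Let $\zeta(f)$ be the probability under $f\pi$ that a uniform pair of rows is atypical, plus the corresponding probability for columns.

### 5.1 The entropy of the remaining columns

Choose $h$ rows and $g$ columns uniformly. Sample the entries outside this block from $\pi$, and let $\mu$ be the conditional law of the block. Define
$$\mathsf T(h,g)=\mathbf E\operatorname{Ent}_\mu f,$$
$$\mathsf C(h,g)=\mathbf E\operatorname{Ent}_\mu\mu(f|\text{column}),\qquad\mathsf R(h,g)=\mathbf E\operatorname{Ent}_\mu\mu(f|\text{row}),$$
where the column or row is chosen uniformly within the block. The chain rule gives
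$$\mathsf T(h,g)=\mathsf C(h,g)+\mathsf T(h,g-1)=\mathsf R(h,g)+\mathsf T(h-1,g). \tag{5.1}$$

**Proposition 5.1.** *For every density $f$,*
$$\mathsf T(m,n_0)\lesssim mn_0(\mathcal E(f)+\zeta(f))+{\rm negl}.$$

*Proof.* We claim that, for $h,g\ge\rho/2+1$,
$$\frac{\mathsf C(h,g)}h\lesssim\mathcal E(f)+\zeta(f)+\theta^2\,\frac{\mathsf R(h,g-1)+\mathsf R(h-1,g-1)}g+{\rm negl}. \tag{5.2}$$

For each fixed matrix in $\Omega$, a random block has balanced margins w.o.p., by (T1). Since $\operatorname{Ent}_\mu f\le mn\,\mu(f)$, the other blocks contribute negligibly.

Fix a balanced block and a column $a$ in it, and put $F(\eta)=\mu_\eta(f)$. By Lemma 3.4(a), we may apply (T2) to this column. By Lemma 3.4(c), the conditional laws in (T2) have all their atoms of order $1/h$. Applying (T3) to them gives
$$\operatorname{Ent}_\mu F\lesssim h\operatorname{avg}_{i\ne l}\sum_{\eta:\,\eta_i=1,\,\eta_l=0}\mu(\eta)\big(\sqrt{F(\eta)}-\sqrt{F(\eta')}\big)^2. \tag{5.3}$$

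Fix $i,l,\eta$. With $S$ as in (3.4), let $\mathcal W=\{|S/g-2pq|\le2\theta\}$. By Lemma 3.4(b), this event holds w.o.p. under both $\mu_\eta$ and $\mu_{\eta'}$.

Sample $\xi$ from $\mu_\eta(\cdot|\mathcal W)$. Choose $b$ uniformly among the columns of the block having entries $(0,1)$ in rows $i,l$; there are at least $cg$ of them. Let $\xi'$ be the result of the switch $(i,l;a,b)$. We compare $F(\eta)$, $\mathbf Ef(\xi)$, $\mathbf Ef(\xi')$ and $F(\eta')$ in turn.

First,
$$\big(\sqrt{F(\eta)}-\sqrt{\mathbf Ef(\xi)}\big)^2\le|F(\eta)-\mathbf Ef(\xi)|\le\mu_\eta(f;\mathcal W^c)+{\rm negl}\cdot F(\eta).$$
Second, by the triangle inequality in $L^2$,
$$\big(\sqrt{\mathbf Ef(\xi)}-\sqrt{\mathbf Ef(\xi')}\big)^2\le C\operatorname{avg}_b\mu_\eta\big((\nabla_{(i,l;a,b)}\sqrt f)^2\big).$$

Third, $\xi'$ is uniform on each fibre, by symmetry. By (3.4), its density relative to $\mu_{\eta'}(\cdot|\mathcal W)$ is a function $\psi$ proportional to $1/\tau(S)$. Since $\Delta=\tilde O(\sqrt g)$, we have $|\psi-1|\lesssim\theta/\sqrt g$.

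The function $\chi=(\psi-1)\mathbf 1_{\mathcal W}$ has mean zero under $\mu_{\eta'}$ and depends only on rows $i,l$. Pinsker's inequality gives
$$\frac{\mu_{\eta'}(\chi f)^2}{F(\eta')}\lesssim\frac{\theta^2}g\operatorname{Ent}_{\mu_{\eta'}}\mu_{\eta'}(f|\text{rows }i,l).$$
Moreover,
$$\mu_{\eta'}(\mathcal W)\,\mathbf Ef(\xi')=F(\eta')+\mu_{\eta'}(\chi f)-\mu_{\eta'}(f;\mathcal W^c).$$
Using $(\sqrt x-\sqrt F)^2\le(x-F)^2/F$, we conclude that
$$\big(\sqrt{\mathbf Ef(\xi')}-\sqrt{F(\eta')}\big)^2\lesssim\frac{\theta^2}g\operatorname{Ent}_{\mu_{\eta'}}\mu_{\eta'}(f|\text{rows }i,l)+\mu_{\eta'}(f;\mathcal W^c)+{\rm negl}\cdot F(\eta').$$

Insert these three estimates in (5.3), use $\mu(\eta)\le2\mu(\eta')$, and average over the block. The gradients contribute $\tilde O(\mathcal E(f))$. The terms involving $\mathcal W^c$ contribute $\tilde O(\zeta(f))+{\rm negl}$, by (T1) applied to the random set of columns. By the chain rule, the two-row entropies average to at most $\mathsf R(h,g-1)+\mathsf R(h-1,g-1)$. This proves (5.2).

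The same argument applies with rows and columns exchanged. Let $\Phi(j)$ be the maximum of $\mathsf C(h,g)/h$ and $\mathsf R(h,g)/g$ over all $h,g\ge j$. Since $\theta^2$ absorbs the logarithms,
$$\Phi(j)\le\tfrac12\Phi(j-1)+\tilde O(\mathcal E(f)+\zeta(f))+{\rm negl}\qquad(\rho/2<j\le\rho).$$
Now $\Phi\le mn$ and $2^{-\rho/2}$ is negligible. Hence $\Phi(\rho)\lesssim\mathcal E(f)+\zeta(f)+{\rm negl}$.

Finally, (5.1) gives
$$\mathsf T(m,n_0)=\sum_{g=\rho+1}^{n_0}\mathsf C(m,g)+\sum_{h=\rho+1}^m\mathsf R(h,\rho)+\mathsf T(\rho,\rho).$$
The two sums total at most $2mn_0\Phi(\rho)$. By (T3) and (T6), $\mathsf T(\rho,\rho)\le C\rho^6\mathcal E(f)$. This suffices by (2.1). ∎

### 5.2 Smoothing by $k$ rounds

Let $f_t$ be the density of the law of $X_t$. For $t\ge k$, put
$$W=A_t\cdots A_{t-k+1},\qquad\Gamma=WW^{\mathsf T}.$$
The matrix $\Gamma$ is doubly stochastic and positive semidefinite. By Lemma 3.2, w.o.p. its entries are $\tilde O(1/\rho)$ and $\|\Gamma-J\|_{\rm op}=o(1)$.

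**Lemma 5.2.** *W.o.p., for all $i$ and all $a\ne b$,*
$$\sum_j\Gamma_{ij}\mathbf 1\{X_t(j,a)\ne X_t(j,b)\}=2pq+\tilde O(\rho^{-1/2}). \tag{5.4}$$
*Moreover, $\zeta(f_t)\le C\rho^{1/2}4^{-t}+{\rm negl}$.*

*Proof.* Condition on $X_{t-k}$ and the schedule. In a trade with $S$ active columns, one specified active column has a fair outcome. Two specified active columns have any prescribed pair of outcomes with probability at most $\frac14(1+2/S)$.

Restrict to the event that all matrices visited are separated. The trajectories of columns $a,b$ then have law at most $(1+C/n)^{km}\le2$ times that of two independent free columns.

Free columns are strongly Rayleigh by (T1). By Lemma 3.2(b), their coordinates after $k$ rounds have means $p+\tilde O(\rho^{-1/2})$, w.o.p. over the schedule. Also $\sum_j\Gamma_{ij}^2\lesssim1/\rho$. Applying (T1) to one column and then to the other proves (5.4).

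Averaging (5.4) over $i$ shows that w.o.p. no pair of columns is atypical. For rows, use Lemma 3.3 and Chebyshev's inequality. ∎

**Proposition 5.3.** *For $t\ge k$,*
$$\mathcal E(f_t)\lesssim\rho^9\,\frac{D_{t-k}+1}{mn}.$$

*Proof.* Fix the last $k$ matchings, and let $f'$ be the conditional density of $X_t$. By convexity, it is enough to bound the mean of $\mathcal E(f')$. In this proof, "negl" also covers terms whose mean over these matchings is negligible.

*The reversed chain.* Start at $y\in\Omega$ and perform the $k$ rounds in reverse order, ending at $y^-$. Each trade has a symmetric kernel, so $f'(y)=\mathbf E_yf_{t-k}(y^-)$.

Record each trade by one coin per column, saying whether its two entries are exchanged. Inactive columns receive independent fair coins. Let $P_y$ be the law of all the coins. An array that preserves the row sums at every trade has probability
$$\prod_e2^{-(n-S_e)}\binom{S_e}{S_e/2}^{-1}, \tag{5.5}$$
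where $S_e$ is the number of active columns at trade $e$.

For $f'(y)>0$, let $Q_y$ have density $f_{t-k}(y^-)/f'(y)$ relative to $P_y$. When $y\sim f'\pi$, it describes the actual chain read backwards. The chain rule gives
$$\mathbf E_{f'\pi}D(Q_y\|P_y)=D_{t-k}-\operatorname{Ent}_\pi f'\le D_{t-k}. \tag{5.6}$$
List the trades in the order performed, breaking ties within a round in a fixed way. Let $D_e$ be the relative entropy of $Q_y$ to $P_y$ for the coins of trade $e$, conditional on all earlier coins. Then $\sum_e\mathbf E_{Q_y}D_e=D(Q_y\|P_y)$.

*Absorbing a switch.* Suppose $i\ne l$ and $\Gamma_{il}>0$. There are then two routes through the reversed matchings, starting at $i$ and $l$, that end at the same row. At each step a route either stays or moves to its partner. Fix two such routes, and stop them when they first enter the same trade.

For $z=(i,l;a,b)$, let $C_z$ be the event that the coins of both columns $a,b$ follow both routes before that trade. This prescribes at most $4k$ coins. Its probability under independent fair coins is therefore some $\beta\ge\rho^{-4}$. Set
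$$H_z(y)=\mathbf E_y[f_{t-k}(y^-);C_z]=f'(y)Q_y(C_z).$$

Suppose $y^z\ne y$, and use the same coins from $y$ and $y^z$. On $C_z$, the two matrices continue to differ by a switch, which travels along the routes. At the common trade, reverse the coins of columns $a,b$ for the second matrix. The matrices then coincide.

This defines a bijection between the admissible arrays in $C_z$ for $y$ and those for $y^z$, and it preserves $y^-$. It changes at most $2k$ of the numbers $S_e$, each by at most $2$. If either trajectory stays separated, (5.5) changes by a factor $1+O(k/n)$.

The actual chain stays separated w.o.p. Applying the triangle inequality in $\ell^2$ to the sums over arrays, we obtain
$$\pi\big((\nabla_z\sqrt{H_z})^2\big)\le Ck^2/n^2+{\rm negl}.$$
Also, $(\sqrt{H_z}-\sqrt{\beta f'})^2\le f'\,(Q_y(C_z)-\beta)^2/\beta$. Together these give
$$\pi\big((\nabla_z\sqrt{f'})^2\big)\lesssim\rho^8\Big(\mathbf E_{f'\pi}(Q_y(C_z)-\beta)^2+n^{-2}\Big)+{\rm negl}. \tag{5.7}$$

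*Most coins are nearly fair.* Condition on the coins preceding trade $e$. Let $\delta_e(a,b)$ be the total variation distance between the $Q_y$-law of the coins of $a,b$ at $e$ and two independent fair coins.

Under $P_y$, this distance is $O(1/n)$ if the current matrix is separated. Up to relabeling each coin, the $P_y$-law of a trade is a uniform subset of fixed size together with independent bits. This remains true after one coin is fixed. Apply the last inequality of (T1) to the coin of $a$, and then conditionally to the coin of $b$. On separated matrices, this yields
$$\operatorname{avg}_{a\ne b}\delta_e(a,b)^2\le C(D_e/n+n^{-2}).$$
Coupling the prescribed coins successively with fair ones gives
$$|Q_y(C_z)-\beta|\le\sum_{e\text{ on the two routes}}\mathbf E_{Q_y}\delta_e(a,b).$$

A given trade can be reached from at most $\rho$ starting rows. So the pairs $(i,l)$ whose routes use it have total $\Gamma$-weight at most $2\rho$. By Cauchy–Schwarz, (5.6) and (5.7),
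$$\sum_{i\ne l}\Gamma_{il}\operatorname{avg}_{a\ne b}\pi\big((\nabla_z\sqrt{f'})^2\big)\lesssim\rho^9\,\frac{D_{t-k}+1}n+{\rm negl}. \tag{5.8}$$

*Arbitrary pairs of rows.* We finish by comparison along paths, as in [12]. Fix $a,b$, and let $U$ be the set of rows in which these columns differ. Condition $\pi$ on the other columns and on the entrywise sum of columns $a,b$. This fixes $U$. A switch in columns $a,b$ now acts as a transposition of two elements of $U$, and these transpositions preserve the conditional law.

We may assume that $\sum_{j\in U}\Gamma_{ij}\ge pq$ for all $i$. Indeed, the exceptional sets $U$ contribute at most twice their probability under $f'\pi$, which is negligible by (5.4).

Let $\Lambda$ be the stochastic matrix on $U$ that agrees with $\Gamma$ off the diagonal. It is positive semidefinite, and its spectral gap is at least $pq-\|\Gamma-J\|_{\rm op}$. Hence, w.o.p. over the matchings, $\Lambda^N(i,l)\ge1/(2m)$ for some $N\le C\log n$.

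The transposition of the endpoints of a walk is a product of transpositions along its edges, with each step used at most twice. Apply the triangle inequality and Cauchy–Schwarz, and average over $N$-step walks of $\Lambda$. In the conditional $L^2$ norm, this gives
$$\frac1{2m}\sum_{i\ne l}\|\nabla_{(i,l;a,b)}\sqrt{f'}\|^2\le4N^2\sum_{i\ne l}\Gamma_{il}\|\nabla_{(i,l;a,b)}\sqrt{f'}\|^2.$$
Average over the conditioning and over $a,b$, and apply (5.8). ∎

### 5.3 Upper bound

**Theorem 5.4.** *For $t=\lceil t_n\rceil+2k$, we have $\max_x\|\mathbf P_x(X_t\in\cdot)-\pi\|_{TV}\to0$.*

*Proof.* By Lemma 3.3, the matrix is spread w.o.p. after $k$ rounds. It therefore suffices to treat a spread initial matrix at time $\lceil t_n\rceil+k$.

For $f=f_t$, the chain rule says that $D_t=D^\flat_t+\mathsf T(m,n_0)$. Lemma 5.2 gives $mn_0\zeta(f_t)\le\kappa_t+{\rm negl}$. For $t\ge\log_2n$, Propositions 4.1, 5.1 and 5.3 therefore imply
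$$D_t\le\tilde O(\rho^{9-B})(D_{t-k}+1)+\tilde O(\kappa_t+1/\rho)\le\rho^{-6/\alpha}D_{t-k}+\tilde O(\kappa_t+1/\rho).$$

Start at $t=\lceil t_n\rceil+k$, and iterate until the time falls below $\log_2n$. Since $\kappa_{t-k}=\rho^2\kappa_t$, the error terms are bounded by a convergent geometric series. The iteration covers at least $\frac12\log_2m$ rounds. So the last entropy, which is at most $mn$, is multiplied by at most $m^{-3/\alpha}\le n^{-3}$.

Thus $D_t\lesssim\kappa_t+1/\rho\lesssim1/\rho$, and $D_t\to0$. Pinsker's inequality completes the proof. ∎

Since $k=O(\log\log n)$, Theorems 3.6 and 5.4 prove Theorem 1.1.

## 6. Proof of the auxiliary results

*Proof of Lemma 3.1.* We compute $\lambda_j$ on $\Sigma_j$, using the function $\prod_{r=1}^j(\eta_{2r-1}-\eta_{2r})\in V_j$ and the initial set $T=\{1,3,\dots,2j-1\}$.

Given that $d$ ones leave $T$, the new set is uniform among the $\binom jd\binom{m-j}d$ possibilities. The function equals $(-1)^d$ on $\binom jd$ of these and vanishes on the others.

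If $Y$ pairs of the matching lie inside $T$, then $d$ is binomial with parameters $j-2Y$ and $1/2$. Hence
$$\lambda_j=\mathbf E\,2^{2Y-j}\sum_{d\le j-2Y}(-1)^d\binom{j-2Y}d\Big/\binom{m-j}d\le2^{-j}\,\mathbf E4^Y,$$
because the terms of the alternating sum are nonincreasing in size. Furthermore,
$$\mathbf E\binom Yr=\frac1{r!}\prod_{i<r}\frac{\binom{j-2i}2}{m-2i-1}\le\binom{\lfloor j/2\rfloor}r\Big(\frac j{m-1}\Big)^r .$$
Expanding $4^Y=(1+3)^Y$ gives, for large $m$,
$$0\le\lambda_j\le2^{-j}\Big(1+\frac{3j}{m-1}\Big)^{\lfloor j/2\rfloor}\le0.81^j.$$
This proves the bounds on $\lambda_j$, since $0.81^7<1/4$.

For the sum, it suffices to take $s=\lceil\log_2m\rceil$. A term with $j\le m/\log^2m$ is at most $2^j/j!$. Any other term is at most $(e\log^2m\cdot0.81^s)^j\le2^{-j}$. ∎

*Proof of Lemma 3.2.* Expand $(\sum_iw_iw_{M_s(i)})^2$. The terms from a single pair have total mean at most $2|w|^4/(m-1)$. The terms from different pairs have total mean
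$$\frac{3|w|^4-6\sum_iw_i^4}{(m-1)(m-3)}.$$
This proves (3.2).

(a) A row of $W_s-J$ is obtained from $\mathbf 1_l-1/m$ by $s$ independent averagings. Each satisfies $|Aw|^2=\frac12|w|^2+\frac12\langle w,Mw\rangle\le|w|^2$.

Call an averaging bad if $\langle w,Mw\rangle>|w|^2/\log n$. By (3.2), its conditional probability of being bad is at most $C\log^2n/m$. Since $m\ge n^\alpha$, w.o.p. at most $\log\log n$ averagings are bad. The final squared norm is then at most $C2^{-s}2^{\log\log n}$.

(b) The law of row $l$ of $W_s$ is invariant under permutations fixing $l$. We may therefore permute the other coordinates of $\eta$ uniformly at random. Now apply (T1), conditional on the row, and use (a).

(c) Suppose three consecutive matchings satisfy (T5). For $w$ of sum zero,
$$\sum_{j=1}^3|(I-A_j)w|^2\ge|w|^2/20.$$
Put $w^{(j)}=A_j\cdots A_1w$. Since the $A_j$ are orthogonal projections,
$$|w|^2-|w^{(3)}|^2=\sum_j|w^{(j)}-w^{(j-1)}|^2,\qquad|(I-A_j)w|\le\sum_{i\le j}|w^{(i)}-w^{(i-1)}|.$$
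Thus $\|A_3A_2A_1-J\|_{\rm op}\le1-c$. Since $k\to\infty$, w.o.p. at least half of $\lfloor k/3\rfloor$ disjoint triples satisfy (T5). ∎

*Proof of Lemma 3.3.* A trade does not change the active columns of its own pair. Rows in different pairs are updated independently, and each new entry has as its mean the average of the two old entries. Hence the conditional mean of $S_s^R$ is $K_sS^R_{s-1}$.

Applying (T1) to one row and then to the other shows that $|S_s^R-K_sS^R_{s-1}|_\infty\lesssim\sqrt n$ w.o.p. Each $K_s$ is a contraction in the supremum norm, so the first assertion follows.

The function $\sigma^R_0-\sigma$ has mean zero and is bounded by $1$. When $R$ contains all columns, $\sum_{l\ne i}S_0(i,l)$ does not depend on $i$, so $\sigma_0-\sigma\in V_2$. Now (3.1) and Lemma 3.1 give (3.3).

The value $\sigma_k(i,l)$ is the probability that a free column differs in rows $i,l$, averaged over the $n$ initial columns. By Lemma 3.2(b), w.o.p. all coordinates of these free columns have mean $p+o(1)$. By (T1), they are negatively correlated. Thus $\sigma_k\ge2pq-o(1)$, and $X_k$ is spread w.o.p.

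The last assertion holds because $K_s$ cannot decrease the minimum of a function. ∎

*Proof of Lemma 3.4.* (a) We use the stable polynomials associated with contingency tables, as in [2]. The probability that row $i$ has its ones in the set $T$ is proportional to the coefficient of $\prod_az_a^{c_a-\mathbf 1_T(a)}$ in
$$\prod_{l\ne i}e_{r_l}(z_1,\dots,z_g).$$
This product of elementary symmetric polynomials is homogeneous and stable.

Differentiate it $c_a-1$ times in each $z_a$, keep the multi-affine part, and replace $z_a$ by $z_a/c_a$. These operations preserve stability [10]. The result is proportional to the generating polynomial of the complement of row $i$. The claim follows from (T1), and columns are treated by transposing.

(b) Condition on the entrywise sum of rows $i,j$. Each of their $S$ active columns then has $\mathbf E[x_{ia}-x_{ja}]=(r_i-r_j)/S$. Thus, for any feasible margins,
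$$\sum_a|\mathbf Ex_{ia}-\mathbf Ex_{ja}|\le|r_i-r_j|.$$
Averaging over $j$ gives
$$\sum_a|\mathbf Ex_{ia}-c_a/h|\le\max_j|r_i-r_j|.$$
Apply this inequality, part (a) and (T1) to the matrix left after conditioning on row $l$. We obtain, w.o.p.,
$$\sum_ax_{la}x_{ia}=\sum_ax_{la}\frac{c_a-1}{h-1}+\tilde O(\sqrt g).$$
The two rows differ in $r_i+r_l-2\sum_ax_{la}x_{ia}$ columns. Both forms of (b) follow.

(c) Suppose $\mu(\eta)>0$. Part (b), applied to the other $g-1$ columns, gives a fibre with $S>|\Delta|$. So $\mu(\eta')>0$, and the law has full support.

Sum (3.4) over the fibres in which $S$ satisfies (b). These have overwhelming probability under both conditional laws. On them, $\log\tau(S)=-2\Delta/S+\tilde O(1/g)$. This gives both forms of (c). ∎

*Proof of Lemma 3.5.* (a) Any pair of coordinates can be moved to any other by permuting at most four coordinates. Such a permutation changes $G_w$ by a factor $1+O(|w|_\infty)$. Since a fraction $\sigma$ of the pairs differ, each pair differs with probability $\sigma+O(|w|_\infty)$. Hence, under $G_w$,
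$$\mathbf E(\eta_i-\eta_l)=\tanh\Big(\frac{w_i-w_l}\sigma\Big)\mathbf P(\eta_i\ne\eta_l)=w_i-w_l+O(|w|_\infty^2).$$
Average over $l$.

(b) By (T1), $\langle w,\eta\rangle$ is centered and subgaussian under the uniform law, with variance parameter $C|w|^2$. Differentiate the formula for $G_w$ and apply Hölder's inequality.

(c) Let $F$ be $\log(u/G_w)$ minus its uniform mean, and reveal the coordinates one at a time. The conditional laws for the two values of the next coordinate can be coupled to differ by a transposition. By Azuma's inequality, $F$ is subgaussian with variance parameter $Cmb^2$.

The density $u$ is proportional to $G_we^F$. Hölder's inequality therefore gives the two norm bounds. Finally, $\log u$ has mean $O(|w|^2+mb^2)$ and is subgaussian with variance parameter of the same order. This proves the last assertion. ∎
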